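\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Lyapunov exponents for invariant random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Lyapunov exponents of products of real, complex or quaternionic right-invariant random matrices form a picket fence near any index at which an explicit local effective rank of the factors diverges. This proves a conjecture of Ahn and Van Peski, whose theorem covers the largest exponents of complex Ginibre and truncated unitary matrices. Our error bound has optimal order. For prescribed singular values, the hypothesis is necessary and sufficient for a picket fence of vanishing spacing. These results follow from dimension-free estimates on the gaps between exponents which hold for arbitrary singular values.

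\medskip\noindent
\emph{AMS 2020 Mathematics Subject Classification: 15B52, 60B20, 37H15}

\medskip\noindent
\emph{Keywords: Lyapunov spectrum, invariant ensembles, picket fence statistics, Schur complements}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model and main result.}
Let $X_1,X_2,\ldots$ be iid invertible $n\times n$ random matrices, and write $y_1(T)\ge\cdots\ge y_n(T)$ for the squared singular values of $X_T\cdots X_1$. If $\log\|X_1^{\pm1}\|$ is integrable, the limits
\[
\lambda_i=\lim_{T\to\infty}\frac{\log y_i(T)}{T}
\]
exist almost surely and are deterministic \cite{FK,Ose}. We call them the Lyapunov exponents, although they are twice the usual ones. Our matrices have entries in $\F=\R$, $\C$ or $\mathbb H$, and $U(n)$ denotes the isometry group of $\F^n$. A random matrix $X$ is \emph{right-invariant} if $XU$ has the law of $X$ for every $U\in U(n)$.

The exponents are known exactly for Gaussian matrices and corners of Haar matrices \cite{New,For13,For15}. For complex Ginibre matrices the largest ones become equally spaced as $n\to\infty$, a pattern named the picket fence in \cite{ABK}. Ahn and Van Peski \cite{AVP} proved this for the top $o(\sqrt n)$ exponents of any mixture of complex Ginibre and truncated unitary matrices. They conjectured that it holds for all right-invariant complex matrices without too many very large or very small singular values, and they left the optimal hypothesis open.

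The closest later work is by Ahn \cite{Ahn}. He proved edge universality in the regime $T\asymp n$ for complex right-invariant factors whose singular values stay in a fixed compact subset of $(0,\infty)$ with probability $1-o(1/n)$. He notes that this suggests the picket fence for Lyapunov exponents but does not imply it. For non-invariant models there are quantitative lower bounds on the gaps, see for example \cite{BDQ,Dro}.

We prove the conjecture, over all three fields and at every index. The hypothesis is expressed through the following quantities.

\begin{definition}\label{def:r}
Let $a=(a_1\ge\cdots\ge a_n>0)$. For real $0<x<n$, let $t=t(x)>0$ be the number for which $p_i=a_it/(1+a_it)$ satisfy $\sum_ip_i=x$. Set
\[
v(x)=\sum_{i=1}^np_i(1-p_i),\qquad r(x)=\frac{v(x)}{p_1-p_n},\qquad \Gamma(x)=\frac1{v(x)}-\frac1x-\frac1{n-x}.
\]
We call $r$ the \emph{local effective rank}. For constant $a$ we have $r=\infty$ and $\Gamma=0$. For a factor $X_\tau$, we take $a$ to be its squared singular values.
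\end{definition}

Two elementary bounds, proved in Lemma \ref{lem:cont}, explain what $r$ measures. For integers $1\le L\le\min(k,n-k)$,
\begin{equation}\label{eq:rbounds}
\Big|r(k)-\frac{a_1+\cdots+a_n}{a_1-a_n}\Big|\le k,\qquad\qquad r(k)\ge\frac L2\sqrt{\frac{a_{k+L}}{a_{k-L+1}}}.
\end{equation}
Thus for fixed $k$ and $n\to\infty$, $r(k)$ diverges exactly when $\tr(X^*X)/\|X\|^2$ does. In the bulk it diverges as soon as a growing number of singular values on each side of the $k$th are comparable, whatever the others may be.

\begin{theorem}\label{thm:intro}
Let $X_1,X_2,\ldots$ be iid, invertible and right-invariant, with $\log\|X_1^{\pm1}\|$ integrable. Assume that $X_1$ is not almost surely a multiple of an isometry, and let $1\le k\le n-1$.
\begin{enumerate}[(i)]
\item If $r(k)\ge R$ almost surely, then for $|j|\le R/2$ and $1\le k+j\le n$,
\[
\frac{\lambda_{k+j}-\lambda_k}{\lambda_k-\lambda_{k+1}}=-j+O\Big(\frac{j^2}{R}\Big),
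\]
with an absolute implied constant.
\item Suppose the singular values of $X_1$ are deterministic, and let $n\to\infty$ with $k=k(n)$ arbitrary. Then $\lambda_k-\lambda_{k+1}\to0$ if and only if $r(k)\to\infty$. In that case, for each fixed admissible $j$,
\[
\Gamma(k)^{-1}(\lambda_{k+j}-\lambda_k)\to-j.
\]
\item For any deterministic singular values, the sequence $k\mapsto(\lambda_k-\lambda_{k+1})^{-1/2}$ is Lipschitz with an absolute constant.
\end{enumerate}
\end{theorem}

So for prescribed singular values a small gap is always surrounded by a picket fence. Section \ref{sec:main} also allows dependent and non-identically distributed factors, and replaces the almost sure bound in (i) by a condition of Lindeberg type. That version contains the picket fence theorem of \cite{AVP}, with its range $o(\sqrt n)$.

\subsection{Connection with Newman's formula.}
Newman \cite{New,New2} found the global limit shape of the exponents of invariant products, and Kargin \cite{Kar} identified it in terms of the $S$-transform. In our notation it predicts that $\lambda_k$ is close to
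\[
\log\frac{x}{(n-x)\,t(x)}\qquad\text{at }x=k.
\]
The derivative of this function is $-\Gamma(x)$. Theorem \ref{thm:intro}(ii) therefore says that Newman's curve gives the length of each individual small gap. No limiting distribution of singular values is needed, and the gap may be due to a single outlier, which the global limit does not see. We also show that the curvature of Newman's curve gives the first correction to the picket fence.

\subsection{Method and scope.}
By Newman's argument, $\lambda_k$ is the expected logarithm of the $k$th pivot in Gaussian elimination applied to $X_1^*X_1$. We run $k-1$ steps of the elimination. This turns the $k$th gap into the top gap of a random Schur complement, and a top gap can be expanded in a Taylor series when the effective rank is large. To control the Schur complement, we show that ratios of its elementary symmetric polynomials are almost martingales.

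These ratios are familiar from volume sampling \cite{DRVW} and from the crystallization of matrix corners \cite{GM}. Our bound on the norm of the Schur complement uses the argument of Halko, Martinsson and Tropp \cite{HMT}. Part (iii) of the theorem is an analogue, for expected logarithms of minors, of Rosset's cubic Newton inequality \cite{Ros} for expected minors.

The paper \cite{AVP} makes a second conjecture, for matrices with iid entries, whose global law is treated in \cite{IN,HJ}. We do not address it. For random singular values our condition is sufficient and cannot be dropped, but it is not necessary; see Remark \ref{rmk:random}.

\section{Main Results}\label{sec:main}

\begin{definition}
Given $a$, let $A=U^*\diag(a)U$ with $U$ Haar distributed on $U(n)$. Let $D_k$ be the leading principal $k\times k$ minor of $A$, with $D_0=1$, and let $d_k=D_k/D_{k-1}$ be the $k$th pivot. Set
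\[
\Lambda_k=\E\log D_k,\qquad \ell_k=\E\log d_k,\qquad g_k=\ell_k-\ell_{k+1}.
\]
These are continuous functions of $a$, and $\log a_n\le\ell_k\le\log a_1$.
\end{definition}

\begin{definition}
A sequence of invertible random matrices $X_\tau$ is \emph{right-invariant} if each $X_\tau$ is right-invariant conditionally on $X_1,\ldots,X_{\tau-1}$. Let $a^{(\tau)}$ be the squared singular values of $X_\tau$. A probability measure $\rho$ with $\int\|\log a\|_\infty\,d\rho<\infty$ is its \emph{frequency measure} if $T^{-1}\sum_{\tau\le T}f(a^{(\tau)})\to\int f\,d\rho$ almost surely for each continuous $f=O(1+\|\log a\|_\infty)$.
\end{definition}

In the setting of Theorem \ref{thm:intro}, $\rho$ is the law of $a^{(1)}$. Our first statement is Newman's reduction, in a form that needs neither independence nor moments.

\begin{theorem}\label{thm:product}
For any right-invariant sequence, almost surely
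\[
\log y_k(T)=\sum_{\tau=1}^T\ell_k(a^{(\tau)})+o(T),\qquad 1\le k\le n.
\]
If the sequence has frequency measure $\rho$, then $\lambda_k$ exists and equals $\int\ell_k\,d\rho$.
\end{theorem}

The main work lies in the next theorem. Throughout, $c,C>0$ and implied constants are absolute unless stated otherwise.

\begin{theorem}\label{thm:gaps}
Let $a$ be nonconstant, let $1\le k,l\le n-1$, and write $r=r(k)$. Then
\begin{enumerate}[(i)]
\item $c\log(1+\Gamma(k))\le g_k\le C\log(1+\Gamma(k))$;
\item $|g_l-g_k|\le C\min(1,|l-k|/r)\,(g_k+g_l)$;
\item $|g_l^{-1/2}-g_k^{-1/2}|\le C|l-k|$.
\item Along any sequence with $n\to\infty$ and $r\to\infty$, we have $g_k\sim\Gamma(k)$. If also $k\le n-2$, then
\[
g_{k+1}-g_k=\Gamma'(k)+o\big(\Gamma(k)/r\big),\qquad \limsup\big|g_{k+1}^{-1/2}-g_k^{-1/2}\big|\le1.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:picket}
Consider a right-invariant sequence whose frequency measure $\rho$ is not concentrated on constant vectors. Fix $1\le k\le n-1$, put $\omega_l=\log(1+\Gamma(l))$, and define
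\[
\bar\omega=\int\omega_k\,d\rho,\qquad
\e(m)=\frac1{\bar\omega}\max_{|l-k|\le m}\int\min\Big(1,\frac m{r(k)}\Big)(\omega_k+\omega_l)\,d\rho,
\]
where $1\le l\le n-1$. Then for $|j|\le m$ and $1\le k+j\le n$,
\begin{equation}\label{eq:picket}
\Big|\frac{\lambda_{k+j}-\lambda_k}{\lambda_k-\lambda_{k+1}}+j\Big|\le C|j|\,\e(m).
\end{equation}
If $r(k)\ge R\ge2m$ holds $\rho$-almost surely, then $\e(m)\le Cm/R$. More generally, let $n\to\infty$ with $k=k(n)$, and suppose that
\begin{equation}\label{eq:lindeberg}
\int_{\{r(k)\le R\}}\omega_{k+j}\,d\rho=o(\bar\omega)\qquad\text{for every fixed $R$ and every fixed admissible $j$.}
\end{equation}
Then $\bar\omega^{-1}(\lambda_{k+j}-\lambda_k)\to-j$ for every fixed admissible $j$.
\end{theorem}

Theorem \ref{thm:intro} follows from these three theorems and from the inequality $\frac14\min(1,r^{-2})\le\Gamma\le2/r$ of Lemma \ref{lem:cont}.

\begin{example}
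Take the mixtures of \cite{AVP}. Each factor is complex Ginibre, or is $\sqrt L$ times an $n\times n$ corner of a Haar unitary matrix of size $L>n$, and the values of $L$ have limiting frequencies. A frequency measure exists by the strong law of large numbers. The $l$th pivot of $X^*X$ is a gamma variable of shape $n-l+1$, or $L$ times a $\mathrm{Beta}(n-l+1,L-n)$ variable. Hence for $k=1$ we have $\bar\omega\asymp\lambda_1-\lambda_2\ge n^{-2}$, and $\omega_l$ is bounded in $L^2(\rho)$ for $l\le n/2$. By standard concentration, $\tr X^*X\ge cn\|X\|^2$ outside an event of probability $Ce^{-cn}$, uniformly in $L$. So $\e(m)=O(m/n)$ for $m\le cn$, and \eqref{eq:picket} gives the picket fence for the top $o(\sqrt n)$ exponents.
\end{example}

\begin{example}\label{ex:spike}
One outlier shows that the bounds are optimal. Let $\F=\C$ and $a=(\alpha,1,\ldots,1)$, so that $D_k$ has the law of $1+(\alpha-1)\mathrm{Beta}(k,n-k)$. As $\alpha\to\infty$ with $2\le k\le n-1$ fixed, we get $r(k)\to k-1$ and $g_k\to1/(k(k-1))$. For $j\ge1$, therefore,
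\[
\frac{\lambda_{k+j}-\lambda_k}{\lambda_k-\lambda_{k+1}}\to-j+\frac{j(j-1)}{k+j-1}.
\]
Thus the error $j^2/R$ is attained, and the constant $1$ in Theorem \ref{thm:gaps}(iv) is sharp.

If instead $\alpha=1+n/s$ with $s>0$ fixed and $n\to\infty$, then $\tr A/\|A\|\to s+1$ and
\[
g_k\to\int_0^\infty\frac{u\,e^{-su}}{(1+u)^{k+1}}\,du.
\]
This is strictly decreasing in $k$. Hence no fixed lower bound on the effective rank is enough to force a picket fence.
\end{example}

\begin{remark}\label{rmk:random}
In Theorem \ref{thm:picket} it is not enough that $r(k)\to\infty$ in probability. If the second spectrum of Example \ref{ex:spike} occurs with frequency $n^{-1/2}$ among Ginibre factors, it dominates the top gaps and destroys the picket fence.

On the other hand, \eqref{eq:lindeberg} is not necessary, because irregular spectra can average to a regular one. The singular values of Brownian motion on $\mathrm{GL}_n(\C)$ at time one give exactly equally spaced exponents, with a spacing independent of $n$ \cite{JO,For13}. Condition \eqref{eq:lindeberg} fails for this law, since it would force $\bar\omega\to0$. Diluting the law with isometries makes the spacing tend to zero without affecting \eqref{eq:lindeberg}.
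\end{remark}

\section{Proofs}

Let $\theta=\frac12\dim_\R\F$, and let $\gamma_1,\gamma_2,\ldots$ be independent gamma variables of shape $\theta$ and mean one. The squared moduli of the coordinates of a uniform unit vector in $\F^n$ have the law of $(\gamma_i/\sum_j\gamma_j)_i$, which is independent of $\sum_j\gamma_j$. Over $\mathbb H$, traces mean real parts and the determinant of a Hermitian matrix is the product of its eigenvalues. We write $\|\cdot\|_p$ for the $L^p$ norm. A function of $a$ is applied to a positive definite matrix through its eigenvalues.

Let $S_s$ be the Schur complement of the leading $s\times s$ block of $A$, with $S_0=A$. Its pivots are $d_{s+1},\ldots,d_n$. Conjugating $A$ by $1_s\oplus U(n-s)$ shows that, given the spectra of $S_0,\ldots,S_s$, the matrix $S_s$ is uniformly distributed on its conjugacy class. Likewise the leading $m\times m$ block $M$ of $A$ is uniformly distributed given its spectrum. Also $S_s^{-1}$ is the trailing block of $A^{-1}$. Therefore
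\begin{equation}\label{eq:reduce}
g_{s+i}(a)=\E g_i(S_s),\qquad g_k(a)=\E g_k(M)\quad(k<m),\qquad g_k(a)=g_{n-k}(a^{-1}).
\end{equation}
Replacing $(a,x)$ by $(a^{-1},n-x)$ preserves $v$, $r$ and $\Gamma$. We call this symmetry \emph{reflection}.

With $\bar a=\frac1n\sum a_i$, put
\[
\eta=\frac{a_1-a_n}{n\bar a},\qquad z_i=\frac{a_i-\bar a}{n\bar a},\qquad \sigma=\sum_iz_i^2,\qquad v_0(x)=\frac{x(n-x)}n.
\]
Since $|z_i|\le\eta\le1$ and $\sum|z_i|\le2$, we have $\eta^2/2\le\sigma\le\min(2\eta,n\eta^2)$.

\begin{lemma}\label{lem:cont}
Let $a$ be nonconstant.
\begin{enumerate}[(a)]
\item We have $(\log t)'=1/v$, $|v'|\le1$, $|r'|\le1$ and $v\le\min(r,v_0)$. At $x=0$ the limits are $r(0)=1/\eta$ and $\Gamma(0)=\sigma$. The bounds \eqref{eq:rbounds} hold. If $k$ is an integer and $v(k)<1/4$, then $p_1-p_n\ge1/4$, so $r(k)<1$.
\item We have $\frac14\min(1,r^{-2})\le\Gamma\le2/r$.
\item We have $|\Gamma'|\le C\Gamma/r$, $|\Gamma''|\le C\Gamma/r^2$ and $\Gamma'(0)=-2\sum z_i^3+O(\sigma^2)$. Moreover $|\Gamma'|\le(2+o(1))\Gamma^{3/2}$, uniformly as $\Gamma\to0$.
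\end{enumerate}
\end{lemma}

\begin{proof}
Write $q_i=1-p_i$, $\bar p=x/n$, $\bar q=1-\bar p$, $u_i=p_i-\bar p$ and $s_j=\sum u_i^j$. Then $v_0-v=s_2$, and so
\begin{equation}\label{eq:Gamma}
\Gamma=\frac1v-\frac1{v_0}=\frac{s_2}{vv_0}=\frac{\sum_{i<j}(p_i-p_j)^2}{(\sum p_i)(\sum q_i)(\sum p_iq_i)}.
\end{equation}

(a) Let $\langle p\rangle$ be the mean of the $p_i$ with weights $p_iq_i$. From $dp_i/d\log t=p_iq_i$ we obtain
\[
(\log t)'=\frac1v,\qquad v'=1-2\langle p\rangle,\qquad(\log r)'=\frac{p_1+p_n-2\langle p\rangle}v.
\]
This gives the derivative bounds. As $x\to0$ we have $u_i/v\to z_i$ and $v/v_0\to1$. This gives the values at $0$, and hence the first bound in \eqref{eq:rbounds}.

At $x=k$, let $w=\sum_{i\le k}q_i=\sum_{i>k}p_i$. Then $r\ge v\ge p_kw+q_kw=w\ge L\max(q_{k-L+1},p_{k+L})$. For every $t$ this maximum is at least $\frac12\sqrt{a_{k+L}/a_{k-L+1}}$, which proves the second bound. For the last claim, assume $k\le n/2$ by reflection. Then $p_n\le1/2$ and $q_1\le kq_1\le v<1/4$.

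(b) Since $|u_i|\le p_i\bar q+q_i\bar p$, we have $s_2\le2v_0(p_1-p_n)$, which is the upper bound. If $v\ge v_0/2$, then $s_2\ge(p_1-p_n)^2/2$ gives $\Gamma\ge1/(4r^2)$. Otherwise $\Gamma\ge1/(2v)\ge1/(2r)$.

(c) Replace $t$ by $t(1+\bar q\zeta)/(1-\bar p\zeta)$ and put $\delta_i=1+u_i\zeta$. Then $p_i$ and $q_i$ become $p_i(1+\bar q\zeta)/\delta_i$ and $q_i(1-\bar p\zeta)/\delta_i$. So $x$ and $\Gamma$ become
\[
x+\zeta\sum\frac{p_iq_i}{\delta_i}\qquad\text{and}\qquad
\frac{\sum_{i<j}(p_i-p_j)^2\delta_i^{-2}\delta_j^{-2}}{(\sum p_i\delta_i^{-1})(\sum q_i\delta_i^{-1})(\sum p_iq_i\delta_i^{-2})}.
\]
On the complex disc $|\zeta|\le1/(10(p_1-p_n))$, the second function is holomorphic and bounded by $C\Gamma$. At $\zeta=0$ the first function has derivative $v$ and second derivative $O(v(p_1-p_n))$. Cauchy's estimates and the chain rule bound $\Gamma'$ and $\Gamma''$ as claimed. Differentiating at $\zeta=0$ also gives
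\[
\frac{v\Gamma'}\Gamma=-\frac{2s_3}{s_2}+\frac{s_2}x-\frac{s_2}{n-x}+\frac{2(1-2\bar p)s_2-2s_3}v=-\frac{2s_3}{s_2}+O\Big(\frac{s_2}v\Big).
\]
Letting $x\to0$ gives $\Gamma'(0)$. Now fix $0<\delta<1$. If $v_0\Gamma\le\delta$, then $s_2/v^2=\Gamma(1+v_0\Gamma)\le(1+\delta)\Gamma$, and $|s_3|\le s_2^{3/2}$ gives $|\Gamma'|\le2\sqrt{1+\delta}\,\Gamma^{3/2}+C\Gamma^2$. If $v_0\Gamma>\delta$, then $1/r\le1/v\le(1+1/\delta)\Gamma$, so $|\Gamma'|\le C\Gamma^2/\delta$. The last claim follows.
\end{proof}

Let $e_j$ be the $j$th elementary symmetric polynomial of $a$, and define
\[
\mu_j=\frac j{n-j+1}\,\frac{e_j}{e_{j-1}},\qquad P_i(j)=\frac{a_i\,e_{j-1}(a\setminus a_i)}{e_j},\qquad P_i(0)=0.
\]
The numbers $P_i(j)$ lie in $[0,1]$ and sum to $j$. They are nondecreasing in $j$, because the sequence $e_j(a\setminus a_i)$ is log-concave. The identity $(n-j+1)\mu_j=\sum_i(1-P_i(j-1))a_i$ gives
\begin{equation}\label{eq:mu}
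\sum_{i\ge j}a_i\le(n-j+1)\mu_j\le\sum_ia_i,\qquad\Big|\frac{\mu_j}{\bar a}-1\Big|\le\frac{n(j-1)}{n-j+1}\,\eta.
\end{equation}

Let $N_x$ be a sum of independent Bernoulli variables with means $p_i(x)$. It has mean $x$ and variance $v(x)$, and $\P(N_x=j)=e_jt^j/\prod_i(1+a_it)$. We use two classical facts about sums of independent Bernoulli variables whose mean is an integer $k$ (see \cite{Dar,Pit}). First, $k$ is the mode. Second, the probability of the value $k$ is asymptotic to $(2\pi v)^{-1/2}$, uniformly as the variance $v$ tends to infinity. The first fact gives
\begin{equation}\label{eq:darroch}
\frac j{t(j)}\le(n-j+1)\mu_j\le\frac j{t(j-1)},
\end{equation}
each inequality holding when the argument of $t$ lies in $(0,n)$.

\begin{lemma}\label{lem:mart}
For $p\ge2$ and $0\le s<k\le n$,
\begin{equation}\label{eq:mart}
\|\log\mu_{k-s}(S_s)-\log\mu_k(a)\|_p\le\frac{C_p}{\sqrt{k-s}},\qquad\|\log d_k-\log\mu_k(a)\|_p\le C_p.
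\end{equation}
For $k\le n-1$,
\begin{equation}\label{eq:large}
\big\|\log(d_k/d_{k+1})-2\log^+(1/v(k))\big\|_p\le C_p.
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ be the first column of $U$. We may take $w$ real, since diagonal isometries commute with $B=\diag(a)$. The matrix $B-Bww^*B/(w^*Bw)$ is conjugate to $0\oplus S_1$. The rank-one determinant formula therefore gives
\[
\det(1+tS_1)=\prod_i(1+ta_i)\cdot\frac{\sum_i\gamma_ia_i/(1+ta_i)}{\sum_i\gamma_ia_i}
\]
in law, as polynomials in $t$. Comparing coefficients, we find for $1\le h<n$ that
\[
\frac{\mu_h(S_1)}{\mu_{h+1}(a)}=\frac{1+Y/Z}{1+1/h},\qquad Z=\sum_i\gamma_iP_i(h),\qquad Y=\sum_i\gamma_i\big(P_i(h+1)-P_i(h)\big).
\]
Let $\xi$ be the logarithm of this ratio. We claim that $\|\xi\|_p\le C_p/h$ and $|\E\xi|\le C/h^2$.

The variable $Y$ is a convex combination of the $\gamma_i$, so $\|Y\|_p\le C_p$. Since $\sum_i P_i(h)^2\le h$, we have $\|Z-h\|_p\le C_p\sqrt h$. By concavity of the logarithm,
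\[
\E e^{-uZ}=\prod_i(1+uP_i(h)/\theta)^{-\theta}\le(1+u/\theta)^{-\theta h}\qquad(u\ge0).
\]
So the negative moments of $Z$ are at most those of a gamma variable of shape $\theta h$ and mean $h$. In particular $\E Z^{-1/4}\le C$, which proves the claim for bounded $h$. For $h$ large in terms of $p$ we get $\|1/Z\|_{2p}\le C_p/h$, hence $\|Y/Z\|_p\le C_p/h$. Moreover $0\le\E Y(Z-h)\le1/\theta$, so
\[
\E\frac YZ=\frac1h-\frac{\E Y(Z-h)}{h^2}+\frac1{h^2}\E\frac{Y(Z-h)^2}Z=\frac1h+O(h^{-2}).
\]
Since $\log(1+y)=y+O(y^2)$ for $y\ge0$, the claim follows.

Apply the claim conditionally to $S_0,\ldots,S_{s-1}$, with $h=k-1,\ldots,k-s$. The drifts sum to $O(1/(k-s))$. By Burkholder's inequality, the martingale part has $L^p$ norm at most $C_p(\sum_{h\ge k-s}h^{-2})^{1/2}$. This is the first bound in \eqref{eq:mart}. Given the spectrum of $S_{k-1}$, the ratio $d_k/\mu_1(S_{k-1})$ is a quotient of two convex combinations of the $\gamma_i$. Each has a logarithm bounded in $L^p$, by the estimates above with $h=1$. This gives the second bound.

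For \eqref{eq:large}, write $f_j=\P(N_k=j)$ and $v=v(k)$. Then $\mu_k/\mu_{k+1}\asymp f_k^2/(f_{k-1}f_{k+1})$, so it suffices to show that $f_{k\pm1}/f_k\asymp\min(1,v)$. By reflection we need only treat $\alpha=f_{k+1}/f_k\le1$. If $v\le1/2$, Chebyshev's inequality gives $\alpha\le2v$. Conversely, log-concavity gives $f_{k+j}\le\alpha^j$. H\"older's inequality and $\E(N_k-k)^4\le v+3v^2$ then yield
\[
\sum_{j\ge1}j\alpha^j\ge\E(N_k-k)_+=\tfrac12\E|N_k-k|\ge\frac v{2\sqrt{1+3v}}.
\]
Hence $\alpha\ge c\min(1,v)$.
\end{proof}

The next lemma treats the top of the spectrum.

\begin{lemma}\label{lem:edge}
We always have $g_1\ge c\sigma\ge c\eta^2/2$. Let $\kappa=\theta n^2/((n-1)(\theta n+1))$. If $\eta\le1/24$, then, whenever the gaps are defined,
\begin{align*}
g_1&=\kappa\sigma+O(\sigma\eta),\\
g_2-g_1&=-2\sum z_i^3+O(\sigma^{3/2}/n+\sigma^2)=O(\sigma\eta),\\
g_3-2g_2+g_1&=O(\sigma\eta^2).
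\end{align*}
\end{lemma}

\begin{proof}
Let $\Xi=A/\bar a-1=nU^*\diag(z)U$. For a fixed unit vector $w$, the form $w^*\Xi w$ has the law of $\sum z_i(\gamma_i-1)/\bar\gamma$, where $\bar\gamma=\frac1n\sum\gamma_i$. This quotient is independent of $\bar\gamma$, and $\E\bar\gamma^p\ge1$. Hence $\|w^*\Xi w\|_p\le C_p\sqrt\sigma$, and polarization gives
\begin{equation}\label{eq:entries}
\|\Xi_{ij}\|_p\le C_p\sqrt\sigma.
\end{equation}
The same representation gives $\E\Xi_{11}^2=n\sigma/(\theta n+1)$. Since $\tr\Xi^2=n^2\sigma$, it follows that $\E|\Xi_{12}|^2=\kappa\sigma$. Note that $\kappa\asymp1$ and $\kappa=1+O(1/n)$. By \eqref{eq:entries} and H\"older's inequality, $\E|\Xi_{12}|\ge c\sqrt\sigma$. The Cauchy--Schwarz inequality now gives
\[
g_1=-\E\log\Big(1-\frac{|\Xi_{12}|^2}{(1+\Xi_{11})(1+\Xi_{22})}\Big)\ge\frac{(\E|\Xi_{12}|)^2}{\E(1+\Xi_{11})(1+\Xi_{22})}\ge c\sigma.
\]

Now let $\eta\le1/24$, and write $\Xi_I$ for principal submatrices. For $s=2,3,4$ respectively, the three quantities to be estimated equal
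\begin{equation}\label{eq:alt}
-\sum_{I\subset\{1,\ldots,s\}}(-1)^{s-|I|}\,\E\tr\log(1+\Xi_I).
\end{equation}
By \eqref{eq:mu} we have $\mu_i\asymp\bar a$ for $i\le4$. So \eqref{eq:mart} bounds $\log\det(1+\Xi_I)$ in $L^2$. Together with \eqref{eq:entries}, this bounds the logarithm of each eigenvalue of $1+\Xi_I$ in $L^2$. The Taylor polynomial of $\log(1+y)$ of degree $p$ has error $O(|y|^{p+1}(1+|\log(1+y)|))$ for $y>-1$. We may therefore use it in \eqref{eq:alt} at a cost $O(\sigma^{(p+1)/2})$. We take $p=3$ for $s=2,3$, and $p=5$ for $s=4$. The costs are $O(\sigma^2)$ and $O(\sigma^3)=O(\sigma\eta^2)$.

Expand each trace of a power as a sum over closed walks. The alternating sum retains only the walks that visit all of $1,\ldots,s$. So the terms of degree below $s$ vanish, and the term of degree $s$ is
\[
(-1)^s(s-1)!\,K_s,\qquad K_s=\E\operatorname{Re}(\Xi_{12}\Xi_{23}\cdots\Xi_{s1}).
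\]
We know that $K_2=\kappa\sigma$. In the expansion of $\tr\Xi^s=n^s\sum z_i^s$, only $O(n^{s-1})$ walks repeat an index. Thus \eqref{eq:entries} gives $K_s=\sum z_i^s+O(\sigma^{s/2}/n)$. In particular $K_3=O(\sigma\eta)$ and $K_4=O(\sigma\eta^2)$.

It remains to bound the term of degree $3$ when $s=2$ and the term of degree $5$ when $s=4$. The expectation $\E\tr\Xi_I^p$ is a symmetric form of degree $p$ in $z$. On the hyperplane $\sum z_i=0$ it is $O(\sigma^{p/2})$, by \eqref{eq:entries}. There it is a polynomial in the power sums of orders $2,\ldots,\min(n,p)$. The coefficients of this polynomial are bounded, because these power sums remain algebraically independent when $z$ is supported on its first $\min(n,p)$ coordinates. Hence the term of degree $3$ is $O(|\sum z_i^3|)=O(\sigma\eta)$, and that of degree $5$ is $O(|\sum z_i^5|+\sigma|\sum z_i^3|)=O(\sigma\eta^2)$.
\end{proof}

In the next two propositions $a$ is nonconstant, and $t,v,r,p_i$ without an argument are evaluated at $x=k$.

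\begin{proposition}\label{prop:lower}
For $1\le k\le n-1$ we have $g_k\ge c\min(1,r^{-2})$.
\end{proposition}

\begin{proof}
By reflection assume $k\le n/2$. Let $L=\lceil\max(v,L_0)\rceil$, where $L_0$ and $K$ below are large absolute constants.

Suppose first that $k\ge KL$. On $[k,k+2L]$ we have $v(x)\le3L$, so $\log t(k+2L)-\log t(k+L)\ge1/3$. By \eqref{eq:darroch},
\[
\log(\mu_{k+L}/\mu_{k+2L+1})\ge\tfrac13-C/K\ge\tfrac14.
\]
Let $S=S_{k-1}$. By \eqref{eq:mart}, with probability at least $1/2$ we have $\log(\mu_{L+1}(S)/\mu_{2L+2}(S))\ge1/5$. On this event, \eqref{eq:mu} forces $\eta(S)\ge c/L$. Lemma \ref{lem:edge} gives $g_k=\E g_1(S)\ge c/L^2$. This suffices, because $v\le r$.

Suppose now that $k<KL$, so that $k\le C\max(1,v)$. Let $M$ be the leading block of $A$ of size $k+1$. Write $m_-$ for its least eigenvalue and $\Delta(M)$ for the difference of its extreme eigenvalues. Then
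\[
g_k=\E g_1(M^{-1}),\qquad\eta(M^{-1})\ge\frac1{k+1}\cdot\frac{\Delta(M)}{m_-+\Delta(M)}.
\]
We have $m_-\le d_{k+1}$. So \eqref{eq:mart} and \eqref{eq:darroch} give $m_-\le Ck/(nt)$ with probability at least $0.9$.

To bound $\Delta(M)$ from below, write $M=\sum a_i\xi_i\xi_i^*$, where $\xi_i$ consists of the first $k+1$ entries of the $i$th column of $U^*$. Exchanging $a_1$ and $a_n$ gives a matrix $\widetilde M$ with the same law as $M$. Moreover
\[
\Delta(M)+\Delta(\widetilde M)\ge(a_1-a_n)\,\Delta(\xi_1\xi_1^*-\xi_n\xi_n^*)\ge(a_1-a_n)\,|\Pi\xi_1|^2,
\]
where $\Pi$ projects onto $\xi_n^\perp\subset\F^{k+1}$. Given the last column of $U^*$, the first is a uniform unit vector in a space of dimension $n-1$ which contains $\xi_n^\perp$. So $|\Pi\xi_1|^2$ has the law of $(\gamma_1+\cdots+\gamma_k)/(\gamma_1+\cdots+\gamma_{n-1})$, and is at least $ck/n$ with probability $0.9$. It follows that $\Delta(M)\ge c(a_1-a_n)k/n$ with probability at least $0.45$.

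Since $(a_1-a_n)t\ge p_1-p_n$, we conclude that $\eta(M^{-1})\ge c(p_1-p_n)/k$ with probability at least $0.35$. Lemma \ref{lem:edge} gives $g_k\ge c(p_1-p_n)^2/\max(1,v)^2$. This is at least $c/r^2$ if $v\ge1/4$. Otherwise it is at least $c$, by Lemma \ref{lem:cont}(a).
\end{proof}

\begin{proposition}\label{prop:rank}
For $k\le n/2$ we have $\P\big(\eta(S_{k-1})>C/r\big)\le Cr^{-8}$.
\end{proposition}

\begin{proof}
We may assume that $r$ is large. Let $S=S_{k-1}$.

Suppose first that $p_1\le3/4$. By interlacing, the spectrum of $S$ lies in $[a_n,a_1]$, and
\[
\tr S\ge\sum_{i\ge k}a_i\ge\frac1t\sum_{i\ge k}p_i\ge\frac k{4t}.
\]
Also $(a_1-a_n)t\le16(p_1-p_n)$. Since $v\le k$, we get $\eta(S)\le64/r$ surely.

Suppose now that $p_1>3/4$. As $p_n\le1/2$, we have $r/4\le v\le r$. For $|x-k|\le v/2$ we have $v(x)\ge v/2$, so $t(x)\asymp t$. By \eqref{eq:darroch}, $(n-j+1)\mu_j\asymp k/t$ whenever $|j-k|\le v/3$.

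Fix a large absolute integer $K$, put $L=\lfloor v/(4K)\rfloor$, and let $b_1\ge b_2\ge\cdots$ be the eigenvalues of $S_{k-1-KL}$. Apply \eqref{eq:mart} with $p=16$ to $\mu_L(S)$ and to $\mu_L(S_{k-1-KL})$, and then use \eqref{eq:mu}. Outside an event of probability $CL^{-8}$, this gives
\begin{equation}\label{eq:traces}
\tr S\ge\frac{ck}t,\qquad\sum_{i\ge L}b_i\le\frac{Ck}t,\qquad\text{and hence}\qquad b_{2L}\le\frac{Ck}{tL}.
\end{equation}

We bound $\|S\|$ following \cite{HMT}. Condition on $b$, put $B=\diag(b)$, and let $G$ be a standard Gaussian matrix over $\F$ with $KL$ columns. Then $S$ has the same spectrum, in law, as the quadratic form $w\mapsto\min_y|B^{1/2}(w-Gy)|^2$ on the orthogonal complement of the range of $G$. Use subscripts $1$ and $2$ for the first $2L$ rows and the remaining rows. Choosing $y=G_1^+w_1$, where $G_1^+$ is the pseudoinverse, gives
\[
\|S\|^{1/2}\le b_{2L}^{1/2}+\|B_2^{1/2}G_2\|\,\|G_1^+\|.
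\]
For $K$ large, the standard net argument \cite[Chapter 4]{Ver} and Gaussian concentration show that, outside an event of probability $Ce^{-cL}$,
\[
\|G_1^+\|^2\le\frac CL,\qquad\|B_2^{1/2}G_2\|^2\le C\Big(\sum_{i>2L}b_i+Lb_{2L}\Big).
\]
With \eqref{eq:traces} we get $\|S\|\le Ck/(tL)$. Hence $\eta(S)\le\|S\|/\tr S\le C/L\le C/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
We prove (ii) and (iii) first, then the two halves of (iv), and finally (i).

\medskip\noindent
\textbf{Part 1: Regularity of the gaps.}
We claim that if $r\ge R_0$, a large absolute constant, then
\begin{equation}\label{eq:reg}
|g_{k+1}-g_k|\le\frac{Cg_k}r,\qquad|g_{k+2}-2g_{k+1}+g_k|\le\frac{Cg_k}{r^2}
\end{equation}
whenever these gaps are defined. Let $k\le n/2$ and $S=S_{k-1}$, so that $g_{k+i-1}=\E g_i(S)$. On the event $\eta(S)\le C/r$, Lemma \ref{lem:edge} bounds the first and second differences of $g_i(S)$ by $Cg_1(S)/r$ and $Cg_1(S)/r^2$.

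For $i\le3$ we have $r(k+i-1)>1$, hence $v(k+i-1)\ge1/4$. So \eqref{eq:large} and the conditional Jensen inequality give $\|g_i(S)\|_2\le C$. By Proposition \ref{prop:rank} and the Cauchy--Schwarz inequality, the complementary event contributes $O(r^{-4})$. By Proposition \ref{prop:lower}, this is $O(g_k/r^2)$. Thus \eqref{eq:reg} holds for $k\le n/2$. The remaining indices follow by reflection, since $|r'|\le1$.

Iterating \eqref{eq:reg}, and integrating Lemma \ref{lem:cont}(c), we obtain for $r\ge2R_0$ and $|l-k|\le r/2$ that
\begin{equation}\label{eq:slow}
\Big|\log\frac{g_l}{g_k}\Big|\le\frac{C|l-k|}r,\qquad\Big|\log\frac{\Gamma(l)}{\Gamma(k)}\Big|\le\frac{C|l-k|}r.
\end{equation}
In the second bound $l$ may be any real number in $[0,n)$. The first bound gives (ii) in this range, and outside this range (ii) is trivial.

It suffices to prove (iii) for $l=k+1$. If $r\ge2R_0$, the difference is at most $Cg_k^{-1/2}/r$, which is bounded by Proposition \ref{prop:lower}. Otherwise that proposition bounds both $g_k^{-1/2}$ and $g_{k+1}^{-1/2}$.

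\medskip\noindent
\textbf{Part 2: The length of a small gap.}
Let $n,r\to\infty$. We show that $g_k\sim\Gamma(k)$. By reflection assume $k\le n/2$, and write $v=v(k)$. Define
\[
F(x)=\sum_i\log(1+a_it(x))-x\log t(x),\qquad H=F-F_0,
\]
where $F_0$ is the same function for $a=(1,\ldots,1)$. Then
\[
H'(x)=\log\frac x{(n-x)t(x)},\qquad H''=-\Gamma.
\]
Fix $0<\delta<1/4$ and let $h=\lfloor\delta v\rfloor$. Passing to subsequences, we may assume that one of three cases holds.

\emph{Case 1: $k/r\to0$.} Then $\eta=1/r(0)\to0$. By \eqref{eq:slow} and Lemma \ref{lem:edge},
\[
g_k\sim g_1\sim\sigma=\Gamma(0)\sim\Gamma(k).
\]

\emph{Case 2: $k/r$ is bounded below and $v\ge v_0(k)/2$.} Then $k/4\le v\le r$. So $v\to\infty$, and $v^2\Gamma(k)$ is bounded below by Lemma \ref{lem:cont}(b). For $|l-k|\le h$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
-\theta^{-1}\log\E D_l^{-\theta}\le\Lambda_l\le\log\E D_l.
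\end{equation}
We evaluate both sides. The principal minors of size $l$ have the same law and sum to $e_l$, so $\E D_l=e_l/\binom nl$. Since $e_l=e^{F(l)}\P(N_l=l)$, the local limit theorem quoted above gives
\[
\E D_l\sim e^{H(l)}\sqrt{v_0(l)/v(l)}.
\]

For the other side, let $G$ be an $n\times l$ standard Gaussian matrix and $W=G^*\diag(a)G$. In law, $\det W$ is the product of $D_l$ and an independent copy of $\det G^*G$. Up to constants not depending on $a$,
\[
\E\det W^{-\theta}\propto\int_{\F^l}\E e^{-\theta y^*Wy}\,dy=\int_{\F^l}\prod_i(1+a_i|y|^2)^{-\theta}\,dy\propto\int_\R e^{-\theta\Psi(u)}\,du,
\]
where $\Psi(u)=\sum_i\log(1+a_ie^u)-lu$. The function $\Psi$ is convex, its minimum is $F(l)$, and its second derivative there is $v(l)\to\infty$. Also $|\Psi'''|\le\Psi''$. Laplace's method therefore gives the asymptotic value $e^{-\theta F(l)}\sqrt{2\pi/(\theta v(l))}$ for the last integral. Dividing by the same expression for $a=(1,\ldots,1)$, we get
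\[
\E D_l^{-\theta}\sim e^{-\theta H(l)}\sqrt{v_0(l)/v(l)}.
\]

Now $0\le\log(v_0(l)/v(l))\le v_0(l)\Gamma(l)\le Cv\Gamma(k)$. So \eqref{eq:jensen} gives
\[
\Lambda_l=H(l)+O(v\Gamma(k))+o(1)=H(l)+o(v^2\Gamma(k)).
\]
By \eqref{eq:slow},
\[
2\Lambda_k-\Lambda_{k-h}-\Lambda_{k+h}=\sum_{|j|<h}(h-|j|)g_{k+j}=h^2g_k(1+O(\delta)).
\]
The same difference of $H$ equals $h^2\Gamma(k)(1+O(\delta))$. Hence $g_k/\Gamma(k)=1+O(\delta)+o(1)$, and $\delta$ is arbitrary.

\emph{Case 3: $v<v_0(k)/2$.} Then $1/(2v)\le\Gamma(k)\le2/r$, so $v\asymp r$. Let $l\in\{k-h,k\}$, $S=S_{l-1}$ and $j=\lfloor\sqrt r\rfloor$. By Proposition \ref{prop:rank}, $\eta(S)=O(1/r)$ with probability tending to one. The three ratios
\[
\frac{d_l}{\mu_1(S)},\qquad\frac{\mu_1(S)}{\mu_j(S)},\qquad\frac{\mu_j(S)}{\mu_{l-1+j}(a)}
\]
tend to one in probability, by \eqref{eq:entries}, \eqref{eq:mu} and \eqref{eq:mart} respectively. By \eqref{eq:darroch}, both $\log\mu_{l-1+j}(a)$ and $\log\mu_l(a)$ equal $H'(l)+O(j/v)$. Thus $\log d_l-H'(l)\to0$ in probability. It is bounded in $L^2$ by \eqref{eq:mart}, so $\ell_l=H'(l)+o(1)$. Therefore
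\[
\sum_{i=k-h}^{k-1}g_i=\int_{k-h}^k\Gamma(x)\,dx+o(1).
\]
Since $h\Gamma(k)\ge\delta/3$ eventually, \eqref{eq:slow} again gives $g_k/\Gamma(k)=1+O(\delta)+o(1)$.

\medskip\noindent
\textbf{Part 3: The first correction.}
By reflection and the bound on $\Gamma''$, we may assume $k\le n/2$. Write $\Gamma=\Gamma(k)$. Passing to subsequences, either $r=O(n)$ or $r/n\to\infty$.

If $r=O(n)$, take $h=\lfloor\delta r\rfloor$ with $\delta$ so small that $h\le n/4$. By \eqref{eq:reg}, \eqref{eq:slow} and Lemma \ref{lem:cont}(c),
\[
g_{k+h}-g_k=h(g_{k+1}-g_k)+O(\delta^2\Gamma),\qquad\Gamma(k+h)-\Gamma(k)=h\Gamma'(k)+O(\delta^2\Gamma).
\]
By Part 2, the left sides differ by $o(\Gamma)$. Dividing by $h$ and letting $\delta\to0$ gives $g_{k+1}-g_k=\Gamma'(k)+o(\Gamma/r)$.

If $r/n\to\infty$, the same second-order bounds let us replace $g_{k+1}-g_k$ by $g_2-g_1$, and $\Gamma'(k)$ by $\Gamma'(0)$. The cost is $O(n\Gamma/r^2)=o(\Gamma/r)$. By Lemmas \ref{lem:edge} and \ref{lem:cont}(c), the two new quantities differ by $O(\sigma^{3/2}/n+\sigma^2)$. This is $o(\sigma\eta)=o(\Gamma/r)$, because $\sigma\le n\eta^2$ and $n\eta\to0$.

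Finally, Lemma \ref{lem:cont}(b) and (c) give
\[
|g_{k+1}^{-1/2}-g_k^{-1/2}|=(1+o(1))\frac{|g_{k+1}-g_k|}{2\Gamma^{3/2}}\le1+o(1).
\]
This completes the proof of (iv).

\medskip\noindent
\textbf{Part 4: The two-sided bound.}
By Part 2 there is an absolute $R_1$ such that $g_k\asymp\Gamma(k)$ when $n,r\ge R_1$. Suppose $n<R_1$ and $r$ exceeds a larger constant $R_2$. Then \eqref{eq:slow} and Lemma \ref{lem:edge} give $g_k\asymp g_1\asymp\sigma\asymp\Gamma(k)$. In both cases $\Gamma(k)\le2/r$ is bounded, so (i) holds.

If $r\le R_2$, then $g_k$ and $\log(1+\Gamma(k))$ are bounded below, by Proposition \ref{prop:lower} and Lemma \ref{lem:cont}(b). By \eqref{eq:large} and $1/v-2\le\Gamma(k)\le1/v$, they equal $2\log^+(1/v)+O(1)$ and $\log^+(1/v)+O(1)$ respectively. Hence they are comparable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Let $Y_T=X_T\cdots X_1$ and $Y_0=1$. Fix a set $I$ of $k$ coordinates, and let $Q_\tau$ be an orthonormal frame for the image of $\F^I$ under $Y_{\tau-1}$. Then
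\[
\det(Y_T^*Y_T)_I=\prod_{\tau=1}^T\det(Q_\tau^*X_\tau^*X_\tau Q_\tau).
\]
Given $X_1,\ldots,X_{\tau-1}$ and $a^{(\tau)}$, the $\tau$th factor has the law of $D_k$ for the spectrum $a^{(\tau)}$. By \eqref{eq:mart}, the variance of $\log D_k$ is at most $Ck^2$ for every spectrum. The strong law for martingales gives, almost surely,
\[
\log\det(Y_T^*Y_T)_I=\sum_{\tau\le T}\Lambda_k(a^{(\tau)})+o(T).
\]
The sum of these minors over $I$ is $e_k(y(T))$, which lies within a factor $\binom nk$ of $y_1(T)\cdots y_k(T)$. Subtracting the statements for $k$ and $k-1$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:picket}]
By Theorem \ref{thm:product}, the gaps are $\bar g_l=\lambda_l-\lambda_{l+1}=\int g_l\,d\rho$. Constant vectors contribute zero. Theorem \ref{thm:gaps}(i) and (ii) give $\bar g_k\asymp\bar\omega$ and
\[
|\bar g_l-\bar g_k|\le C\e(m)\,\bar g_k\qquad(|l-k|\le m).
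\]
Summing $|j|$ consecutive gaps gives \eqref{eq:picket}.

If $r(k)\ge R\ge2m$, then Lemma \ref{lem:cont}(a) and (c) give $\omega_l\le C\omega_k$ for $|l-k|\le m$. So the set $\{r(k)\ge R\}$ contributes at most $Cm/R$ to $\e(m)$. Under \eqref{eq:lindeberg} its complement contributes $o(1)$. Hence $\e(m)\to0$ for every fixed $m$.

It remains to see that $\bar g_k\sim\bar\omega$. By Theorem \ref{thm:gaps}(iv) and $\Gamma\le2/r$, the ratio $g_k/\omega_k$ is uniformly close to one on $\{R\le r(k)<\infty\}$ once $R$ and $n$ are large. By Theorem \ref{thm:gaps}(i) and \eqref{eq:lindeberg}, the set $\{r(k)<R\}$ contributes $o(\bar\omega)$ to both integrals. Letting $n\to\infty$ and then $R\to\infty$ finishes the proof.
\end{proof}

\end{document}
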